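\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\noi}{\noindent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\Gamma}
\newcommand{\Ld}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\jb}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Growth of Sobolev norms for periodic NLS]
{Growth of Higher Sobolev Norms for periodic NLS:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that solutions to the defocusing nonlinear
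Schr\"odinger equation on the circle, with nonlinearity $|u|^{2p}u$, satisfy
\[\|u(t)\|_{H^s} \lesssim (1+|t|)^{\al(s-1)}\]
for every real $s>1$, where $\al = 1/2$ for all $p \in \mathbb{N}$
and $\al = 1/4$ in the cubic case.
This contains all three cases of a theorem of Colliander, Kwon, and Oh.
The tools are Taylor's formula, the H\"older and Cauchy-Schwarz inequalities,
and one integration by parts in time (two in the cubic case).
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the defocusing nonlinear Schr\"odinger equation (NLS)
on the circle $\T = \R/2\pi\Z$:
\begin{equation} \label{NLS}
\begin{cases}
i u_t - u_{xx} + |u|^{2p} u = 0\\
u|_{t = 0} = u_0 \in H^s(\T),
\end{cases}
\end{equation}
with $p \in \mathbb{N}$ and $s>1$.
The flow preserves the $L^2$-norm and the Hamiltonian
\[ H(u) = \frac12 \int_\T |u_x|^2 + \frac{1}{2p+2}\int_\T |u|^{2p+2}.\]
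Solutions are therefore global and stay bounded in $H^1$.
The question is how fast the $H^s$-norm can grow.

Polynomial bounds for problems of this type go back to
Bourgain \cite{BO1} and Staffilani \cite{STA}.
For the quintic equation, Bourgain \cite{BO2} reached the exponent
$\frac12(s-1)+\eps$ by normal forms.
Sohinger \cite{SO} treated all powers by the upside-down $I$-method,
with the exponent $2s+\eps$ for $p \geq 2$ and $\frac12 s+\eps$ for $p = 1$.
Colliander, Kwon, and Oh brought the two methods together and proved the following.

\begin{theorem}[{\cite[Theorem 1.2]{CKO}}] \label{THM:CKO}
Let $s>1$, $u_0 \in H^s(\T)$, and $\eps>0$. The solution to \eqref{NLS} satisfies
\[ \|u(t)\|_{H^s} \leq C(s, p, u_0, \eps)\, (1+|t|)^{\al(s-1)+\eps},\]
where $\al = 1$ if $p \geq 3$, $\al = \frac12$ if $p = 2$, and $\al = \frac49$ if $p = 1$.
\end{theorem}

The proof in \cite{CKO} composes a long sequence of symplectic transformations.
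For $p \leq 2$, it also imports from \cite{BO2} an inductive multilinear bound
based on Strichartz estimates.
For $p = 1$, it requires in addition a case analysis of the first terms of the normal form.

The closest later work is by Berti, Planchon, Tzvetkov, and Visciglia \cite{BPTV}.
For $p \geq 2$ and {\it integer} $s$, they gave a simpler proof by modified energies,
with the exponent $\frac12(s-1)$.
Their energies are found by solving a linear system whose size grows with $s$.
When $3$ divides $s$, they also use $X^{s,b}$-spaces and lose an $\eps$.
For $p = 1$, the equation is completely integrable, and
Kappeler, Schaad, and Topalov \cite{KST} deduced from the theory of
global Birkhoff coordinates that the $H^s$-norm in fact stays bounded.

Our aim is a short proof of Theorem \ref{THM:CKO}
which handles all real $s>1$ at once and relies on none of these results.
It yields a stronger statement.

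\begin{theorem} \label{THM:main}
Let $s>1$, $p \in \mathbb{N}$, and $R>0$.
There is $C = C(s, p, R)$ such that the following holds for all $t \in \R$,
whenever $u$ solves \eqref{NLS} with $u_0 \in H^s(\T)$ and $\|u_0\|_{H^1} \leq R$.
\begin{itemize}
\item[\textup{(a)}] For every $p \geq 1$,
\begin{equation} \label{bd1}
\|u(t)\|_{H^s} \leq C\|u_0\|_{H^s} + C(1+|t|)^{\frac12(s-1)}.
\end{equation}
\item[\textup{(b)}] For $p = 1$,
\begin{equation} \label{bd2}
\|u(t)\|_{H^s} \leq C\|u_0\|_{H^s} + C(1+|t|)^{\frac14(s-1)}.
\end{equation}
\end{itemize}
\end{theorem}

\noi
Part (a) implies Theorem \ref{THM:CKO} for $p \geq 2$,
and part (b) implies it for $p = 1$.
To our knowledge, \eqref{bd1} with $p \geq 2$ was previously known only for
integers $s$ not divisible by $3$.
The bound \eqref{bd2} is weaker than that of \cite{KST},
but its proof makes no use of integrability.

The proof rests on a single estimate, Proposition \ref{PROP:main}.
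It says that if the symbol of a multilinear form is antisymmetric
under the exchange of $u$ and $\bar u$,
then the time integral of the form along a solution is controlled by
the {\it second derivatives} of the symbol.
Let $E$ be the part of $\|u\|_{H^s}^2$ carried by frequencies above $N$, cut off smoothly.
The symbol of $\frac{d}{dt}E$ is antisymmetric, and each derivative of it gains $N^{-1}$.
Hence $E$ stays under control up to times of order $N^2$,
while the $H^1$-bound takes care of the frequencies below $N$.
In the cubic case, this symbol is divisible by the resonance function,
and the quotient is smooth.
Division gains another $N^{-2}$, and the same proposition then reaches times of order $N^4$.

\begin{remark} \label{REM:credit}
Several ingredients are borrowed.
A frequency threshold tied to the length of the time interval,
correction terms, and the double mean value formula \eqref{Z1}
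belong to the $I$-method \cite{CKSTT};
Sohinger \cite{SO} applied that method to the present problem,
with a quartic correction in the cubic case.
Normal form reduction by integration by parts in time is standard;
see \cite{BIT, GKO} and, for the $H^s$-energy of NLS, \cite{ST, KN}.
Lemma \ref{LEM:symbol} extends an inequality of Bourgain
for the particular symbol $\sum_j (-1)^j|n_j|^{2s}$
(see \cite[p.~1355]{BO2}, \cite[Appendix]{CKO}, and also \cite{ST}).
The bound \eqref{L4} is a weighted form of Zygmund's $L^4$-inequality \cite{ZYG},
and placing four differentiated factors in $L^4$ is also the mechanism in \cite{BPTV}.

The argument is shortened by two observations.
First, Bourgain's inequality follows from symmetry alone,
so it applies to the sextic term in the cubic case without any computation.
Second, if the divisor is regularized as in averaging theory,
one fixed-time estimate covers resonant and non-resonant frequencies together, with no loss.
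\end{remark}

Section \ref{SEC:2} contains Proposition \ref{PROP:main} and its proof.
Parts (a) and (b) of Theorem \ref{THM:main} are derived from it in
Sections \ref{SEC:3} and \ref{SEC:4}, respectively.

\section{Normal Form Reduction in One Step} \label{SEC:2}

\subsection{Preliminaries}

We write $f = \sum_n \ft f(n) e^{inx}$, $\jb{y} = (1+y^2)^{1/2}$, and
$\|f\|_{H^s} = \|\jb{n}^s \ft f(n)\|_{\ell^2}$.
Implicit constants may depend on $s$, $p$, $R$, and the degree of the form considered,
but never on $N$ or $T$.
By the Cauchy-Schwarz and Young inequalities,
\begin{equation} \label{TAME}
\|\ft f\|_{\ell^1} \lesssim \|f\|_{H^1}, \qquad
\|fg\|_{H^s} \lesssim \|f\|_{H^s}\|g\|_{H^1} + \|f\|_{H^1}\|g\|_{H^s}
\quad (s \geq 1).
\end{equation}
As is well known, \eqref{TAME}, the contraction principle, and the conservation laws show
that \eqref{NLS} is globally well-posed in $H^s$ for each $s \geq 1$.
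By continuous dependence on the data, it suffices to prove Theorem \ref{THM:main}
for smooth $u_0$.
Since $\cj{u(x,-t)}$ is again a solution, we may also take $t \geq 0$.

From now on, $u$ is a smooth solution with $\|u_0\|_{H^1}\leq R$.
Fix $T \geq 0$ and set
\[ F = |u|^{2p}u, \qquad X = \sup_{0 \leq t \leq T}\|u(t)\|_{H^s}^2 < \infty.\]
The conservation laws and \eqref{TAME} give
\begin{equation} \label{H1}
\|u(t)\|_{H^1} + \|F(t)\|_{H^1} \lesssim 1, \qquad
\|u(t)\|_{H^s}^2 + \|F(t)\|_{H^s}^2 \lesssim X
\end{equation}
for $0 \leq t \leq T$. On the Fourier side, \eqref{NLS} reads
\begin{equation} \label{NLS2}
\partial_t \ft u(n) = i n^2 \ft u(n) + i \ft F(n).
\end{equation}

For $r \geq 2$, define a hyperplane and the resonance function on it by
\[ \G_{2r} = \{\xi \in \R^{2r} : \xi_1 - \xi_2 + \cdots - \xi_{2r} = 0\},
\qquad D(\xi) = \xi_1^2 - \xi_2^2 + \cdots - \xi_{2r}^2.\]
We denote by $|\xi|$ the Euclidean norm, and by $\xi_1^* \geq \xi_2^* \geq \cdots$
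the numbers $|\xi_j|$ in decreasing order.
The notation $\sum_{\bar n}$ stands for a sum over
$\bar n = (n_1, \dots, n_{2r}) \in \G_{2r}\cap\Z^{2r}$.
To a symbol $a$ on $\G_{2r}$ of polynomial growth we attach the form
\[ \Ld(a; f_1, \dots, f_{2r}) = \sum_{\bar n} a(\bar n)\,
\ft f_1(n_1) \cj{\ft f_2(n_2)} \cdots \ft f_{2r-1}(n_{2r-1}) \cj{\ft f_{2r}(n_{2r})},\]
and we abbreviate $\Ld(a) = \Ld(a; u, \dots, u)$. By \eqref{NLS2},
\begin{equation} \label{DT}
\frac{d}{dt}\Ld(a) = i\Ld(Da) + i\N(a),
\qquad
\N(a) := \sum_{j = 1}^{2r} (-1)^{j+1} \Ld(a; u, \dots, F, \dots, u),
\end{equation}
where $F$ occupies the $j$-th slot.

\subsection{The main estimate}

Let $G$ be the group which permutes the variables $\xi_1, \xi_3, \dots$ among themselves
and the variables $\xi_2, \xi_4, \dots$ among themselves. Let
\[\sigma(\xi) = (\xi_2, \xi_1, \xi_4, \xi_3, \dots, \xi_{2r}, \xi_{2r-1}).\]
We call $a \in C^2(\G_{2r})$ {\it admissible of size $A$} if
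\begin{itemize}
\item $a$ is $G$-invariant and $a\circ\sigma = -a$,
\item $a$ vanishes near the origin, and $|\nabla^2 a(\xi)| \leq A|\xi|^{2s}$
for all $\xi \in \G_{2r}$.
\end{itemize}
Here the derivatives are taken along $\G_{2r}$.

\begin{proposition} \label{PROP:main}
If $a$ is admissible of size $A$, then
\[ \bigg|\int_0^t \Ld(a)\, dt'\bigg| \lesssim A(1+T) X, \qquad 0 \leq t \leq T.\]
\end{proposition}

The proof uses two lemmas. The first turns the symmetries into a pointwise bound.

\begin{lemma} \label{LEM:symbol}
If $a$ is admissible of size $A$, then
\begin{equation} \label{S0}
|a(\xi)| \lesssim A|\xi|^{2s}\big(|D(\xi)| + (\xi_4^*)^2\big), \qquad \xi \in \G_{2r}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{S0} are invariant under $G$ and $\sigma$. We may thus assume
\[ |\xi_1| \geq |\xi_3| \geq \cdots, \qquad |\xi_2| \geq |\xi_4| \geq \cdots,
\qquad |\xi_3| \geq |\xi_4|.\]

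Use $y = \frac12(\xi_1+\xi_2)$ and $\eta = (\xi_3, \dots, \xi_{2r})$
as linear coordinates on $\G_{2r}$.
The map $\sigma$, as well as each element of $G$ which does not move the first two variables,
preserves $y$ and permutes the entries of $\eta$.
The symmetries of $a$ therefore give
\[ a(y, 0) = 0, \qquad \partial_{\xi_j} a(y, 0) = (-1)^j c(y) \quad (3 \leq j \leq 2r)\]
for a single function $c$.
Since $c(0) = 0$, the bound on $\nabla^2 a$ yields $|c(y)| \lesssim A|\xi|^{2s}|y|$.
We also have $\sum_{j\geq3}(-1)^j\xi_j = \xi_1-\xi_2$, so Taylor's formula in $\eta$ reads
\[ a(\xi) = c(y)(\xi_1-\xi_2) + O\big(A|\xi|^{2s}\xi_3^2\big).\]
As $2y(\xi_1-\xi_2) = \xi_1^2-\xi_2^2 = D(\xi) + O(\xi_3^2)$, we conclude that
\[ |a(\xi)| \lesssim A|\xi|^{2s}\big(|D(\xi)| + \xi_3^2\big).\]

It remains to check that $\xi_3^2 \leq |D(\xi)|$ whenever $\xi_4^* \leq \dl|\xi_3|$,
where $\dl = \dl(r)>0$ is small.
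Put $\rho = \max_{j \geq 4}|\xi_j|$.
Since $\rho \leq |\xi_3| \leq |\xi_1|$, we have $\xi_4^* \geq \min(|\xi_2|, \rho)$.
This leaves two cases.

\smallskip
\noi
$\circ$ Case (a): $|\xi_2| \leq \dl|\xi_3|$.
Then $D(\xi) \geq 2\xi_3^2 - r\xi_2^2 \geq \xi_3^2$.

\smallskip
\noi
$\circ$ Case (b): $\rho \leq \dl|\xi_3|$.
From $\xi_2 = \xi_1+\xi_3+O(\rho)$, we get
$D(\xi) = -2\xi_1\xi_3 + O(\rho|\xi_1|)$.
Hence $|D(\xi)| \geq |\xi_1\xi_3| \geq \xi_3^2$.
\end{proof}

The second lemma estimates the forms that arise when \eqref{S0} is divided by $\jb{D}$.

\begin{lemma} \label{LEM:multi}
Suppose that
$|b(\bar n)| \leq |\bar n|^{2s}\big(1 + (n_4^*)^2/\jb{D(\bar n)}\big)$
on $\G_{2r}\cap\Z^{2r}$. Then
\begin{equation} \label{M0}
|\Ld(b; f_1, \dots, f_{2r})| \lesssim
\Big(\max_j \|f_j\|_{H^s}\Big)^2 \Big(\max_j\|f_j\|_{H^1}\Big)^{2r-2}.
\end{equation}
\end{lemma}

\begin{proof}
We claim that, for sequences $g_j \geq 0$ and $J \subset \{1, \dots, 2r\}$,
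\begin{align}
\sum_{\bar n} \prod_{j=1}^{2r} g_j(n_j)
& \leq \prod_{j \in J}\|g_j\|_{\ell^2}\prod_{j \notin J}\|g_j\|_{\ell^1}
\qquad \text{if } |J| = 2, \label{M1}\\
\sum_{\bar n} \frac{1}{\jb{D(\bar n)}}\prod_{j=1}^{2r} g_j(n_j)
& \lesssim \prod_{j \in J}\|g_j\|_{\ell^2}\prod_{j \notin J}\|g_j\|_{\ell^1}
\qquad \text{if } |J| = 4. \label{M2}
\end{align}
These imply the lemma. Indeed, $|\bar n| \sim n_1^* \sim n_2^*$ on $\G_{2r}$, so
\[ |b(\bar n)| \lesssim (n_1^*n_2^*)^s + \frac{(n_1^*n_2^*)^s\, n_3^*n_4^*}{\jb{D(\bar n)}}.\]
Split the sum according to the ordering of the $|n_j|$.
Apply \eqref{M1} to the first term and \eqref{M2} to the second,
with $J$ the set of indices which carry a weight.
Since $\|\ft f_j\|_{\ell^1} \lesssim \|f_j\|_{H^1}$, this gives \eqref{M0}.

The bound \eqref{M1} is Young's inequality.
In proving \eqref{M2}, we may assume that the $g_j$ are finitely supported.
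The formula
\[ \frac{1}{\jb{\tau}} = \frac{1}{\sqrt\pi}\int_0^\infty
e^{-\lambda\tau^2}\, e^{-\lambda}\frac{d\lambda}{\sqrt\lambda}\]
exhibits $\jb{\tau}^{-1}$ as an average of Gaussians.
Hence $\jb{\tau}^{-1} = \int_\R e^{i\theta\tau}d\mu(\theta)$
for a probability measure $\mu$.
Equip $\T\times\R$ with the measure $d\nu = \frac{dx}{2\pi}\,d\mu(\theta)$, and let
$v_j(x, \theta) = \sum_n g_j(n)e^{i(nx+n^2\theta)}$.
The left-hand side of \eqref{M2} equals
\[ \int v_1\bar v_2 \cdots v_{2r-1}\bar v_{2r}\, d\nu
\leq \prod_{j \in J}\|v_j\|_{L^4(\nu)}\prod_{j \notin J}\|g_j\|_{\ell^1},\]
by H\"older's inequality. Dropping the index $j$, we are left with proving
\begin{equation} \label{L4}
\|v\|_{L^4(\nu)}^4 = \sum_{n, k, l \in \Z}
\frac{g(n)\,g(n+k)\,g(n+l)\,g(n+k+l)}{\jb{2kl}} \lesssim \|g\|_{\ell^2}^4.
\end{equation}
The terms with $kl = 0$ contribute at most $2\|g\|_{\ell^2}^4$.
By the Cauchy-Schwarz inequality, the others contribute at most
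\[ \bigg(\sum_{n}\sum_{kl \neq 0}\frac{g(n)^2}{k^2l^2}\bigg)^{\frac12}
\bigg(\sum_{n, k, l} g(n+k)^2 g(n+l)^2 g(n+k+l)^2\bigg)^{\frac12}
= \frac{\pi^2}{3}\|g\|_{\ell^2}^4,\]
because $(n, k, l)\mapsto(n+k, n+l, n+k+l)$ is a bijection of $\Z^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:main}]
Let $b = a/(1+iD)$. Since $a = b + iDb$, the identity \eqref{DT} gives
\begin{equation} \label{NF}
\Ld(a) = \frac{d}{dt}\Ld(b) + \Ld(b) - i\N(b).
\end{equation}
By Lemma \ref{LEM:symbol}, we have
$|b(\bar n)| \lesssim A|\bar n|^{2s}\big(1+(n_4^*)^2/\jb{D(\bar n)}\big)$.
Lemma \ref{LEM:multi} and \eqref{H1} then show that
$|\Ld(b)| + |\N(b)| \lesssim AX$ on $[0, T]$.
Now integrate \eqref{NF} over $[0, t]$.
\end{proof}

\section{General Powers: Theorem \ref{THM:main} (a)} \label{SEC:3}

Fix a smooth function $\chi:\R\to[0,1]$ which equals $0$ on $[-1,1]$
and $1$ outside $[-2,2]$. For $N \geq 1$, define
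\[ \omega(y) = |y|^{2s}\chi(y/N), \qquad E(t) = \sum_n \omega(n)|\ft u(n, t)|^2.\]
Since $|y| \geq N$ on the support of $\omega$, we have
\begin{equation} \label{W}
|\omega^{(j)}(y)| \lesssim N^{-j}|y|^{2s}, \qquad 0 \leq j \leq 4.
\end{equation}
Estimating the frequencies $|n| \leq 2N$ by the $H^1$-bound in \eqref{H1}, we also have
\begin{equation} \label{E1}
E(t) \leq \|u(t)\|_{H^s}^2 \lesssim E(t) + N^{2(s-1)}.
\end{equation}

By \eqref{NLS2},
\[\frac{dE}{dt} = i\sum_n \omega(n)\ft F(n)\cj{\ft u(n)}
- i\sum_n \omega(n)\ft u(n)\cj{\ft F(n)}.\]
Written as forms on $\G_{2p+2}$, the first sum is $\Ld(\omega(\xi_j))$ for any even $j$,
and the second is $\Ld(\omega(\xi_j))$ for any odd $j$. Averaging over $j$ gives
\begin{equation} \label{E2}
\frac{dE}{dt} = -\frac{i}{p+1}\Ld(\Psi), \qquad
\Psi(\xi) := \omega(\xi_1)-\omega(\xi_2)+\cdots-\omega(\xi_{2p+2}).
\end{equation}
In view of \eqref{W}, the symbol $\Psi$ is admissible of size $O(N^{-2})$.
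Thus Proposition \ref{PROP:main} gives
$|E(t)-E(0)| \lesssim N^{-2}(1+T)X$ on $[0, T]$. Together with \eqref{E1}, this yields
\[ X \leq C_0\big(\|u_0\|_{H^s}^2 + N^{2(s-1)}\big) + C_0N^{-2}(1+T)X\]
for some $C_0 = C_0(s, p, R) \geq 1$.
Take $N^2 = 2C_0(1+T)$.
The last term is then $\frac12X$ and can be absorbed, so that
$X \lesssim \|u_0\|_{H^s}^2 + (1+T)^{s-1}$.
This is \eqref{bd1}. \qed

\section{The Cubic Equation: Theorem \ref{THM:main} (b)} \label{SEC:4}

Let $p = 1$, and keep $\omega$, $E$, and $\Psi$ as in Section \ref{SEC:3}.
Write the points of $\G_4$ as $\xi = (y+k,\, y,\, y+l,\, y+k+l)$.
Then $D(\xi) = -2kl$, and the fundamental theorem of calculus, applied twice, gives
\begin{equation} \label{Z1}
\Psi = Dm, \qquad
m(\xi) := \frac12\int_0^1\!\!\int_0^1 \omega''(y+\theta_1k+\theta_2l)\,d\theta_1d\theta_2.
\end{equation}
The symbol $m$ is smooth and vanishes near the origin.
It is invariant under both $G$ and $\sigma$, since it equals $\Psi/D$ on a dense set.
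By \eqref{W},
\begin{equation} \label{Z2}
|m(\xi)| \lesssim N^{-2}|\xi|^{2s}, \qquad |\nabla^2m(\xi)| \lesssim N^{-4}|\xi|^{2s}.
\end{equation}

From \eqref{E2}, \eqref{DT}, \eqref{Z1}, and the $G$-invariance of $m$, we obtain
\begin{equation} \label{Z3}
\frac{d}{dt}\Big(E+\frac12\Ld(m)\Big) = \frac i2\N(m)
= i\Ld(m; F, u, u, u) - i\Ld(m; u, F, u, u).
\end{equation}
After expanding $F = u\bar uu$, the right-hand side becomes $i\Ld(a_0)$, where
\[ a_0(\xi) = m(\xi_1+\xi_5-\xi_6,\, \xi_2,\, \xi_3,\, \xi_4)
- m(\xi_1,\, \xi_2-\xi_5+\xi_6,\, \xi_3,\, \xi_4), \qquad \xi \in \G_6.\]
As $m$ is $\sigma$-invariant, replacing $\xi$ by $\sigma(\xi)$ exchanges these two values of $m$.
Hence $a_0\circ\sigma = -a_0$.
Let $a$ be the average of $a_0$ over $G$.
Then $\Ld(a) = \Ld(a_0)$, and $a\circ\sigma = -a$ because $G\sigma = \sigma G$.
By \eqref{Z2} and the chain rule, $a$ is admissible of size $O(N^{-4})$.

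Now integrate \eqref{Z3} over $[0, t]$, where $0 \leq t \leq T$.
Proposition \ref{PROP:main} bounds the integral of the right-hand side by $O(N^{-4}(1+T)X)$.
Moreover, $|\Ld(m)| \lesssim N^{-2}X$ by \eqref{Z2}, Lemma \ref{LEM:multi}, and \eqref{H1}.
With \eqref{E1}, we arrive at
\[ X \leq C_1\big(\|u_0\|_{H^s}^2 + N^{2(s-1)}\big) + C_1\big(N^{-2}+N^{-4}(1+T)\big)X\]
for some $C_1 = C_1(s, R) \geq 1$.
Take $N^2 = 4C_1(1+T)^{1/2}$.
The last term is then at most $\frac12X$, and therefore
$X \lesssim \|u_0\|_{H^s}^2 + (1+T)^{\frac12(s-1)}$.
This is \eqref{bd2}. \qed

\begin{thebibliography}{99}

\bibitem{BIT} A.~Babin, A.~Ilyin, E.~Titi,
{\it On the regularization mechanism for the periodic Korteweg-de Vries equation},
Comm. Pure Appl. Math. 64 (2011), 591--648.

\bibitem{BPTV} D.~Berti, F.~Planchon, N.~Tzvetkov, N.~Visciglia,
{\it New bounds on the high Sobolev norms of the 1D NLS solutions},
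J. Differential Equations 430 (2025), 113202.

\bibitem{BO1} J.~Bourgain,
{\it On the growth in time of higher Sobolev norms of smooth solutions of Hamiltonian PDE},
Internat. Math. Res. Notices 1996, no.~6, 277--304.

\bibitem{BO2} J.~Bourgain,
{\it Remarks on stability and diffusion in high-dimensional Hamiltonian systems
and partial differential equations},
Ergodic Theory Dynam. Systems 24 (2004), 1331--1357.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao,
{\it Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$},
J. Amer. Math. Soc. 16 (2003), 705--749.

\bibitem{CKO} J.~Colliander, S.~Kwon, T.~Oh,
{\it A remark on normal forms and the ``upside-down'' $I$-method for periodic NLS:
growth of higher Sobolev norms},
J. Anal. Math. 118 (2012), 55--82.

\bibitem{GKO} Z.~Guo, S.~Kwon, T.~Oh,
{\it Poincar\'e-Dulac normal form reduction for unconditional well-posedness
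of the periodic cubic NLS},
Comm. Math. Phys. 322 (2013), 19--48.

\bibitem{KST} T.~Kappeler, B.~Schaad, P.~Topalov,
{\it Scattering-like phenomena of the periodic defocusing NLS equation},
arXiv:1505.07394.

\bibitem{KN} A.~Knezevitch,
{\it Transport of low regularity Gaussian measures for the 1d quintic
nonlinear Schr\"odinger equation}, arXiv:2406.07116.

\bibitem{SO} V.~Sohinger,
{\it Bounds on the growth of high Sobolev norms of solutions to
nonlinear Schr\"odinger equations on $S^1$},
Differential Integral Equations 24 (2011), 653--718.

\bibitem{STA} G.~Staffilani,
{\it On the growth of high Sobolev norms of solutions for KdV and Schr\"odinger equations},
Duke Math. J. 86 (1997), 109--142.

\bibitem{ST} C.~Sun, N.~Tzvetkov,
{\it Quasi-invariance of Gaussian measures for the $3d$ energy critical
nonlinear Schr\"odinger equation}, arXiv:2308.12758.

\bibitem{ZYG} A.~Zygmund,
{\it On Fourier coefficients and transforms of functions of two variables},
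Studia Math. 50 (1974), 189--201.

\end{thebibliography}

\end{document}
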